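\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{thm}
\def\codepth{\operatorname{codepth}}
\def\curv{\operatorname{curv}}
\def\db{\operatorname{D^b}}
\def\depth{\operatorname{depth}}
\def\df{\operatorname{D^{fl}}}
\def\ds{\operatorname{D_{sg}}}
\def\ge{\geqslant}
\def\h{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\le{\leqslant}
\def\LL{\mathbb{L}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\PP{\mathcal{P}}
\def\q{\mathfrak{q}}
\def\QQ{\mathcal{Q}}
\def\R{\mathbb{R}}
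\def\rank{\operatorname{rank}}
\def\sing{\operatorname{Sing}}
\def\spec{\operatorname{Spec}}
\def\T{\mathcal{T}}
\def\thick{\operatorname{thick}}
\def\U{\mathcal{U}}
\def\V{\operatorname{V}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\ZZ{\mathbb{Z}}
\begin{document}
\title[Growth of DHKK complexities and finiteness of rank spectra]{Growth of DHKK complexities for singularity categories\\ and finiteness of rank spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a commutative noetherian ring whose singularity category has a generator $G$.
For every real number $t$, we determine the exponent with which the Dimitrov--Haiden--Katzarkov--Kontsevich complexity $\delta_t(G,G^{\oplus n})$ grows in $n$.
The answer is governed by a countable compact set of real numbers, which has at most $\codepth R$ elements if $R$ is a local ring with an isolated singularity.
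The complexity per copy tends to zero exactly outside this set.
For non-regular $R$, the convex hull of this set and $0$ is the range in which the complexity does not vanish.
The proof rests on the construction of a least rank function over each local ring, and on an interpolation inequality for it.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that a triangulated category $\T$ has a {\em generator} $G$, so that each object $X$ is a direct summand of an iterated extension of shifts of $G$.
Charging $e^{nt}$ for each use of $G[n]$ and taking the infimum of the total charge, Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} obtain a number $\delta_t(G,X)\ge0$ for each $t\in\R$.
This is the {\em DHKK complexity}; see Definition \ref{delta}.
The {\em categorical entropy} of an exact endofunctor $\Phi$ is the limit of $\frac1m\log\delta_t(G,\Phi^mG)$, so it carries information only for those $t$ at which the complexity does not vanish.

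We are concerned with the singularity category $\ds(R)=\db(R)/\thick R$ of a commutative noetherian ring $R$, where $\db(R)$ is the bounded derived category of finitely generated modules.
Write $\Delta(R)$ for the set of $t\in\R$ such that $\delta_t(G,X)\ne0$ for some generator $G$ and some object $X$ of $\ds(R)$.
The study of this set starts from a conjecture made in \cite{Ta}.

\begin{conj}[Takahashi]\label{conj}
The set $\Delta(R)$ contains no nonzero real number.
\end{conj}

The first assertion below is due to Takahashi \cite{Ta}.
The second lists the principal cases of the main theorem of Araya, Iima and Takahashi \cite{AIT}.

\begin{thm}[Takahashi, Araya--Iima--Takahashi]\label{old}
\begin{enumerate}[\rm(1)]
\item
For a local ring $R$ with an isolated singularity, $\Delta(R)$ is bounded.
If $R$ is moreover a complete intersection, then Conjecture \ref{conj} holds.
\item
The set $\Delta(R)$ is bounded for semilocal rings of dimension at most one, for excellent Gorenstein rings of finite dimension, and for excellent Cohen--Macaulay local rings which have a canonical module and are Gorenstein on the punctured spectrum.
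\end{enumerate}
\end{thm}

Dey and Mifune \cite[Proposition 2.12]{DM} refine the generation statement behind the last case.
These results do not tell whether $\Delta(R)$ is always bounded, what it is equal to, or how the complexity behaves on it.
We answer the three questions at once, by finding the cost of building many copies of an object.
The limit
$$
\Theta_R(t)=\lim_{n\to\infty}\frac{\log\delta_t(G,G^{\oplus n})}{\log n}\in\{-\infty\}\cup[0,1]
$$
exists, is independent of the generator $G$, and is finite precisely on $\Delta(R)$; see Lemma \ref{exp}.
Up to the factor $\log2$, it is the categorical entropy of the functor $X\mapsto X\oplus X$.

A {\em $t$-rank function} on a triangulated category is a function $r$ from its objects to $\R_{\ge0}$ which is additive on direct sums, subadditive on exact triangles, and satisfies $r(X[1])=e^tr(X)$.
The {\em rank spectrum} $\Lambda(R)$ is the set of $t\in\R$ for which $\ds(R)$ has a nonzero $t$-rank function.
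Here is our main result.

\begin{thm}\label{main}
Let $R$ be a non-regular commutative noetherian ring such that $\ds(R)$ has a generator.
\begin{enumerate}[\rm(1)]
\item
The set $\Lambda(R)$ is nonempty, compact and countable.
It has at most $\sum_{\p\in\sing R}\codepth R_\p$ elements.
\item
With the convention $\max\emptyset=-\infty$, for every real number $t$ one has
$$
\Theta_R(t)=\max\{\theta\in[0,1]\mid t=\theta s\text{ for some }s\in\Lambda(R)\}.
$$
\item
The set $\Delta(R)$ is the convex hull of $\Lambda(R)\cup\{0\}$.
The number $\kappa=\sup_{\p\in\spec R}\curv_{R_\p}k(\p)$ is finite, and one has $\min\Lambda(R)=-\log\kappa$ and $\max\Lambda(R)\le\log\kappa$.
If $R$ is Gorenstein, then $\Lambda(R)=-\Lambda(R)$.
\end{enumerate}
\end{thm}

Here $\sing R$ is the singular locus, $k(\p)$ is the residue field of $R_\p$, and the codepth of a local ring is its embedding dimension minus its depth.
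The curvature $\curv M$ of a module $M$ is the upper limit of the $n$th roots of its Betti numbers.

Thus $\Delta(R)$ is bounded for every commutative noetherian ring.
The theorem also shows that Conjecture \ref{conj} fails as soon as $\kappa>1$, which by \cite[Corollary 8.2.2]{Av} means that $R$ is not locally a complete intersection.
The main content of the theorem, however, is the finiteness in (1) together with the formula in (2).
They show that the predicted vanishing does take place, with few exceptions, when the complexity is counted per copy.

\begin{cor}\label{cor}
Let $G$ be a generator of $\ds(R)$ and let $t\in\R$.
If $t\in\Lambda(R)$, then $\delta_t(G,G^{\oplus n})=n$ for all $n\ge1$.
Otherwise there is $\alpha<1$ such that $\delta_t(G,X^{\oplus n})=O(n^\alpha)$ for every object $X$.
In particular, if $R$ is a local ring with an isolated singularity, then for all but at most $\codepth R$ real numbers $t$ one has
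$$
\lim_{n\to\infty}\tfrac1n\,\delta_t(G,X^{\oplus n})=0\qquad\text{for all }X\in\ds(R).
$$
\end{cor}

Theorem \ref{main} comes from a result on arbitrary local rings $(R,\m,k)$.
Let $\df(R)$ be the subcategory of $\db(R)$ formed by the complexes with homology of finite length.
For $X\in\df(R)$, put
$$
\rho_t(X)=\inf_P\frac{\sum_i\ell(\h_i(X\otimes_RP))\,e^{it}}{\sum_i(\rank P_i)\,e^{it}},
$$
where $P$ runs through the nonzero bounded minimal complexes of finitely generated free $R$-modules.

\begin{thm}\label{main2}
Let $(R,\m,k)$ be a commutative noetherian local ring.
\begin{enumerate}[\rm(1)]
\item
For each $t\in\R$, the function $\rho_t$ is the least $t$-rank function on $\df(R)$ that takes the value $1$ at $k$.
\item
If $0\ne X\in\df(R)$ is a direct summand of an iterated extension of $n$ finite-dimensional graded $k$-vector spaces, then the function $t\mapsto\rho_t(X)$ has at most $n-1$ zeros.
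\end{enumerate}
\end{thm}

Let us indicate where the ideas come from.
The $0$-rank functions are the rank functions of Chuang and Lazarev \cite{CL}, and the weights $e^{it}$ also occur in the masses studied by Ikeda \cite{Ik}.
Our duality for $\Theta_R$ is modeled on Strassen's duality for tensors \cite{St}, and its proof extends the iteration used in \cite[Section 2]{AIT}.
Theorem \ref{main2}(2) may be regarded as an asymptotic version of the bounds of Gerko \cite{Ge} and of Altmann and Sather-Wagstaff \cite{AS} on the number of strongly Tor-independent modules.
The work closest in method is that of Lyle \cite{Ly}, who compares Betti numbers with lengths of homology by repeated tensoring with minimal complexes and averaging.
He studies the growth of individual resolutions, and announces further applications to Avramov's questions on complexity and curvature.
We do not use the results of these papers in our proofs.

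The paper is arranged as follows.
Section 2 expresses the growth exponent, for a general triangulated category, in terms of subadditive functions which we call gauges.
Section 3 shows that $\rho_t$ is the least rank function and that it controls the gauges as well.
Section 4 bounds and locates the zeros of $\rho_t$.
Section 5 passes from local rings to arbitrary ones, proves the results stated above, and closes with examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Growth of DHKK complexities for a general triangulated category}

The goal of this section is Proposition \ref{dual}, which turns the growth of the complexity into an existence problem for certain functions.

\begin{setup}
Subcategories are full and closed under isomorphisms.
In this section $\T$ is an essentially small triangulated category and $t$ is a real number.
The smallest thick subcategory containing an object $X$ is written $\thick X$, and $X$ is a generator if $\thick X=\T$.
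\end{setup}

\begin{dfn}\label{delta}
For subcategories $\X$ and $\Y$, the subcategory $\X\star\Y$ consists of the middle terms of the exact triangles $X\to E\to Y\rightsquigarrow$ with $X\in\X$ and $Y\in\Y$.
This operation is associative, and the empty product consists of the zero objects.
For objects $X,Y$ of $\T$, the {\em DHKK complexity} is
$$
\textstyle
\delta_t(X,Y)=\inf\{\sum_{i=1}^re^{n_it}\mid Y\oplus Y'\in X[n_1]\star\cdots\star X[n_r]\text{ for some }Y'\in\T\}.
$$
It is finite if and only if $Y\in\thick X$.
We define $\Delta(\T)$ in the same way as $\Delta(R)$.
\end{dfn}

We use freely the following elementary properties; see \cite[Section 2]{DHKK} and \cite[Section 2]{AIT}.
One has $\delta_t(X,Y[1])=e^t\delta_t(X,Y)$ and $\delta_t(X,Y)\le\delta_t(X,Y\oplus Y')$.
If $Y\in Y'\star Y''$, then $\delta_t(X,Y)\le\delta_t(X,Y')+\delta_t(X,Y'')$.
Finally, $\delta_t(X,Z)\le\delta_t(X,Y)\delta_t(Y,Z)$ when both factors are finite.

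\begin{dfn}
Let $\LL$ be the set of nonzero Laurent polynomials $v=\sum_iv_ix^i$ with $v_i\in\ZZ_{\ge0}$.
For $v\in\LL$ and $X\in\T$ we put $vX=\bigoplus_iX[i]^{\oplus v_i}$.
\end{dfn}

Note that $(vw)X\cong v(wX)$, and that $Y\in Y'\star Y''$ implies $vY\in vY'\star vY''$.
Hence $\delta_t(vX,vY)\le\delta_t(X,Y)$.

\begin{lem}\label{exp}
Let $G$ be a generator of $\T$, and set $a_n=\delta_t(G,G^{\oplus n})$.
The limit $\Theta_\T(t)=\lim_{n\to\infty}\log a_n/\log n$ exists and does not depend on $G$.
If $t\notin\Delta(\T)$, then $\Theta_\T(t)=-\infty$.
If $t\in\Delta(\T)$, then $0\le\Theta_\T(t)\le1$ and $n^{\Theta_\T(t)}\le a_n\le n$ for all $n\ge1$.
In either case $\delta_t(G,X^{\oplus n})=O(n^\alpha)$ for all $X\in\T$ and $\alpha>\Theta_\T(t)$.
\end{lem}

\begin{proof}
For a generator $H$ and an object $X$ we have
\begin{equation}\label{compare}
\delta_t(H,X^{\oplus n})\le\delta_t(H,G)\cdot a_n\cdot\delta_t(G,X).
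\end{equation}
The sequence $(a_n)$ is nondecreasing and satisfies $a_n\le n$ and $a_{mn}\le a_ma_n$.
If $a_1<1$, then $a_n\le a_1a_n$ forces $a_n=0$ for all $n$, and $t\notin\Delta(\T)$ by \eqref{compare}.
If $a_1=1$, then $t\in\Delta(\T)$, and the inequalities $1\le a_n\le a_m^{\lceil\log_mn\rceil}$ show that $\log a_n/\log n$ converges to $\inf_{m\ge2}\log a_m/\log m\in[0,1]$.
The remaining assertions follow from \eqref{compare}.
\end{proof}

To detect exponents smaller than one, we need a weaker notion than that of a rank function.

\begin{dfn}
Let $0\le\theta\le1$.
For $v\in\LL$ put
$$
|v|_{t,\theta}=v(e^{t/\theta})^\theta\quad\text{if }\theta>0,\qquad
|v|_{t,0}=\max\{e^{it}\mid v_i\ne0\}.
$$
In both cases $|vw|_{t,\theta}=|v|_{t,\theta}|w|_{t,\theta}$.
A {\em gauge of type $(t,\theta)$} on $\T$ is a function $\mu$ from the objects of $\T$ to $\R_{\ge0}$ such that
\begin{enumerate}[(1)]
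\item
$\mu(Y)\le\mu(X)+\mu(Z)$ for every exact triangle $X\to Y\to Z\rightsquigarrow$,
\item
$\mu(0)=0$, and $\mu(X)\le\mu(X\oplus Y)$ for all $X,Y\in\T$,
\item
$\mu(vX)=|v|_{t,\theta}\,\mu(X)$ for all $v\in\LL$ and $X\in\T$.
\end{enumerate}
\end{dfn}

\begin{rem}\label{power}
A gauge of type $(t,\theta)$ is constant on isomorphism classes, and satisfies $\mu(X[1])=e^t\mu(X)$ and $\mu(X^{\oplus n})=n^\theta\mu(X)$ for $n\ge1$.
The objects on which it vanishes form a thick subcategory, and it takes the same value on the source and the target of a morphism whose cone lies in this subcategory.
Every $t$-rank function is a gauge of type $(t,1)$.
More generally, if $r$ is an $s$-rank function, then $r^\theta$ is a gauge of type $(\theta s,\theta)$ for each $\theta\in[0,1]$, where we read $0^0$ as $0$.
\end{rem}

\begin{prop}\label{dual}
Let $G$ be a generator of $\T$.
\begin{enumerate}[\rm(1)]
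\item
If $\T$ has a nonzero gauge of type $(t,\theta)$, then $\Theta_\T(t)\ge\theta$.
\item
If $\theta:=\Theta_\T(t)\ne-\infty$, then $\T$ has a gauge $\mu$ of type $(t,\theta)$ with $\mu(G)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A nonzero gauge $\mu$ cannot vanish on $G$, and $n^\theta\mu(G)=\mu(G^{\oplus n})\le\delta_t(G,G^{\oplus n})\mu(G)$.

(2) Write $|v|$ for $|v|_{t,\theta}$.
The following is the main point.

\begin{claim*}
Let $v,w_1,\dots,w_r\in\LL$.
If $vG$ is a direct summand of an object of $w_1G\star\cdots\star w_rG$, then $|v|\le\sum_j|w_j|$.
\end{claim*}

Fix $\eta>0$.
By Lemma \ref{exp} there is a constant $C$ with $n^\theta\le\delta_t(G,G^{\oplus n})\le Cn^{\theta+\eta}$ for all $n\ge1$.
If $u\in\LL$ has at most $N$ terms, then the largest of the numbers $u_i^\theta e^{it}$ with $u_i\ne0$ lies between $N^{-1}|u|$ and $|u|$.
Therefore
$$
N^{-1}|u|\le\delta_t(G,uG)\le CN\,u(1)^\eta\,|u|.
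$$
The hypothesis of the claim gives $\delta_t(G,uvG)\le\sum_j\delta_t(G,uw_jG)$ for all $u\in\LL$.
Choose integers $B,D$ such that $w_j(1)\le B$ and all exponents of $v$ and of the $w_j$ lie in $[-D,D]$.
Using the last inequality repeatedly and putting $N=2mD+1$, we obtain
$$
N^{-1}|v|^m\le\delta_t(G,v^mG)\le\sum_{j_1,\dots,j_m}\delta_t(G,w_{j_1}\cdots w_{j_m}G)\le CNB^{m\eta}\Bigl(\sum_j|w_j|\Bigr)^m.
$$
Take $m$th roots, let $m\to\infty$, and then let $\eta\to0$.
This proves the claim.

For $X\in\T$, let $\lambda(X)$ be the infimum of the sums $\sum_j|w_j|$ such that $X$ is a direct summand of an object of $w_1G\star\cdots\star w_rG$.
It is finite since $G$ is a generator.
The function $\lambda$ satisfies the first two axioms of a gauge and the inequality $\lambda(vX)\le|v|\lambda(X)$, while the claim says that $\lambda(vG)=|v|$.
Put
$$
\mu(X)=\inf_{v\in\LL}\lambda(vX)/|v|.
$$
The ratio $\lambda(vX)/|v|$ does not increase when $v$ is multiplied by an element of $\LL$.
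So, for finitely many objects, the infima can be approximated using a common $v$, and $\mu$ inherits the first two axioms.
For the same reason, given $w\in\LL$, the infimum can be taken over the multiples of $w$.
This yields $\mu(wX)=|w|\inf_v\lambda(vwX)/|vw|=|w|\mu(X)$.
Finally, $\mu(G)=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The least rank function over a local ring}

In this section we compare an arbitrary gauge on $\df(R)$ with the functions $\rho_t$.

\begin{setup}\label{setup}
In this section and the next, $(R,\m,k)$ is a commutative noetherian local ring with embedding dimension $\nu$ and codepth $c=\nu-\depth R$.
Complexes are indexed homologically, so that $k[i]$ sits in degree $i$, and $\otimes$ means $\otimes_R$.
We write $P_{\le n}$, $P_{\ge n}$ for hard truncations and $\tau_{\le n}$, $\tau_{\ge n}$ for soft ones.
Let $F$ be the minimal free resolution of $k$, and let $K=K^R$ be the Koszul complex on a minimal generating set of $\m$.
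Thus $\m\h(K)=0$, and $c$ is the largest $i$ with $\h_i(K)\ne0$.
A {\em graded vector space} is an object of $\df(R)$ that is zero or isomorphic to $vk$ for some $v\in\LL$.

Let $\PP$ be the class of nonzero bounded complexes $P$ of finitely generated free modules with $\partial P\subseteq\m P$.
For $X\in\df(R)$, $P\in\PP$ and $t\in\R$, set
$$
\ell_t(X)=\sum_i\ell(\h_i(X))e^{it},\qquad
\beta_t(P)=\sum_i(\rank P_i)e^{it},\qquad
\rho_t(X)=\inf_{P\in\PP}\frac{\ell_t(X\otimes P)}{\beta_t(P)}.
$$
The class $\PP$ is closed under tensor products, and $\beta_t$ is multiplicative.
Filtering $P$ by its hard truncations, for every $t$-rank function $r$ on $\df(R)$, such as $\ell_t$, we get
\begin{equation}\label{filter}
\textstyle
\ell(\h_i(X\otimes P))\le\sum_j\ell(\h_{i-j}(X))\rank P_j,\qquad r(X\otimes P)\le r(X)\beta_t(P).
\end{equation}
\end{setup}

\begin{lem}\label{rank}
The function $\rho_t$ is a $t$-rank function on $\df(R)$, and $\rho_t(k)=1$.
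\end{lem}

\begin{proof}
For each $P\in\PP$, the function $r_P=\ell_t(-\otimes P)/\beta_t(P)$ is a $t$-rank function with $r_P(k)=1$.
By \eqref{filter} we have $r_{P\otimes Q}\le\min\{r_P,r_Q\}$.
Hence, on any finite set of objects, $\rho_t$ is approximated arbitrarily well by a single $r_P$.
The assertion follows.
\end{proof}

The next proposition is the key to this section.
The idea is that if $P$ almost attains the infimum defining $\rho_s(X)$, then $X\otimes P$ differs from a graded vector space only by small complexes.

\begin{prop}\label{key}
Let $s\in\R$ and $0<\theta\le1$, and let $\mu$ be a gauge of type $(\theta s,\theta)$ on $\df(R)$ with $\mu(k)=1$.
Let $\QQ$ be a nonempty subclass of $\PP$ which is closed under $-\otimes F_{\le n}$ for all $n\ge0$.
Then for every $X\in\df(R)$,
$$
\Bigl(\inf_{P\in\QQ}\frac{\ell_s(X\otimes P)}{\beta_s(P)}\Bigr)^\theta\le\sup_{P\in\QQ}\frac{\mu(X\otimes P)}{\beta_s(P)^\theta}.
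$$
\end{prop}

\begin{proof}
We may assume that $X$ is a bounded complex of modules of finite length.
Indeed, start with a bounded complex of finitely generated modules and proceed from the top degree downwards.
If $X_{i+1}$ has finite length, then so has $\ker\partial_i$, and hence $\m^aX_i\cap\ker\partial_i=0$ for large $a$.
Factoring out the acyclic subcomplex $\m^aX_i\to\partial(\m^aX_i)$ makes $X_i$ of finite length.

Choose $L$ with $\m^LX=0$, and put $A=\sum_i\ell(X_i)e^{is}$.
For a graded vector space $V$ we have $\mu(V)=\ell_s(V)^\theta$.
So, if $W\in\df(R)$ has zero differential and is killed by $\m^L$, its $\m$-adic filtration gives
\begin{equation}\label{layers}
\mu(W)\le L\,\ell_s(W)^\theta.
\end{equation}
Denote by $\rho$ the infimum in the statement.
Fix an integer $n\ge2$ and a real number $\eta>0$.
Choose $P\in\QQ$ such that $Y=X\otimes P$ and $b=\beta_s(P)$ satisfy $\ell_s(Y)\le(\rho+\eta)b$.
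We proceed in three steps.

(a) Put $Q=F_{\le n}$, and let $N_i$ be the kernel of the map $\h_i(Y)\to\h_i(Y\otimes Q)$ induced by the inclusion $R=F_0\subseteq Q$.
Since $P\otimes Q\in\QQ$, the exact sequence $0\to R\to Q\to Q/R\to0$ and \eqref{filter} yield
$$
\textstyle
\rho b\,\beta_s(Q)\le\ell_s(Y\otimes Q)\le\ell_s(Y)-\sum_i\ell(N_i)e^{is}+\ell_s(Y)(\beta_s(Q)-1).
$$
By the choice of $P$, it follows that
\begin{equation}\label{small}
\textstyle
\sum_i\ell(N_i)e^{is}\le\eta b\,\beta_s(Q).
\end{equation}

(b) We cut $Y$ into pieces of length $n$.
As $\sum_j\ell(Y_j)e^{js}=Ab$, there is a residue class $J\subseteq\ZZ$ modulo $n$ such that $\sum_{j\in J}\ell(Y_j)e^{js}\le Ab/n$.
Let $Y'$ be the subcomplex of $Y$ obtained by replacing $Y_j$ with $\ker\partial_j$ for all $j\in J$.
Then $C=Y/Y'$ has zero differential, and $\ell_s(C)\le Ab/n$.
The modules $\partial(Y_j)$ with $j\in J$ form a subcomplex of $Y'$ isomorphic to $C[-1]$, and the quotient of $Y'$ by it is
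$$
\textstyle
T=\bigoplus_{j\in J}T^j,\qquad\text{where }T^j=\tau_{\le j+n-1}\tau_{\ge j}Y.
$$
The exact triangles $C[-1]\to Y'\to Y\rightsquigarrow$ and $Y'\to T\to C\rightsquigarrow$, together with \eqref{layers}, show that
\begin{equation}\label{cut}
\mu(T)\le\mu(Y)+(1+e^{-\theta s})L(Ab/n)^\theta.
\end{equation}

(c) Let $j\in J$, and let $V^j$ be the image of $\h(T^j)\to\h(T^j\otimes F)$.
In the derived category of $R$, the complex $T^j\otimes F\cong T^j\otimes^{\mathbf L}k$ is isomorphic to a complex of $k$-vector spaces, and hence to its homology.
Composing $T^j\to T^j\otimes F$ with a projection onto the graded subspace $V^j$, we get an exact triangle
$$
E^j\to T^j\to V^j\rightsquigarrow
$$
in $\df(R)$ in which $\h_i(E^j)$ is the kernel of $\h_i(T^j)\to\h_i(T^j\otimes F)$.
This is zero unless $j\le i<j+n$.

For such $i$, identify $\h_i(T^j)$ with $\h_i(Y)$.
We claim that $\h_i(E^j)\subseteq N_i$.
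Let $U$ be the subcomplex $\tau_{\ge j}Y$ of $Y$.
The kernel of $U\to T^j$ has homology only in degrees at least $j+n$, and the complexes $U\otimes Q$ and $U\otimes F$ agree in degrees at most $j+n$.
Thus the natural maps
$$
\h_i(U\otimes Q)\to\h_i(U\otimes F)\to\h_i(T^j\otimes F)
$$
are bijective.
A class in $\h_i(U)=\h_i(Y)$ which vanishes in $T^j\otimes F$ therefore vanishes in $U\otimes Q$, and so in $Y\otimes Q$, as claimed.

Put $E=\bigoplus_jE^j$ and $V=\bigoplus_jV^j$.
Then $\ell_s(Y)=\ell_s(V)+\ell_s(E)$, and $\ell_s(E)\le\eta b\,\beta_s(Q)$ by \eqref{small}.
Truncating all the $E^j$ simultaneously, we see that $E\in W_{n-1}\star\cdots\star W_0$, where $W_a=\bigoplus_{j\in J}\h_{j+a}(E^j)[j+a]$.
Hence $\mu(E)\le nL\,\ell_s(E)^\theta$ by \eqref{layers}.
As $V$ is a graded vector space, we obtain
$$
(\rho b)^\theta\le\ell_s(V)^\theta+\ell_s(E)^\theta=\mu(V)+\ell_s(E)^\theta\le\mu(T)+(1+e^{\theta s}nL)\,\ell_s(E)^\theta.
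$$
Combining this with \eqref{cut} and dividing by $b^\theta$, we arrive at
$$
\rho^\theta\le\frac{\mu(X\otimes P)}{\beta_s(P)^\theta}+(1+e^{-\theta s})L(A/n)^\theta+(1+e^{\theta s}nL)\bigl(\eta\,\beta_s(F_{\le n})\bigr)^\theta.
$$
The last two terms do not involve $P$.
Bound the first term by the supremum in the statement, let $\eta\to0$, and then let $n\to\infty$.
\end{proof}

\begin{thm}\label{least}
Let $s\in\R$ and $X\in\df(R)$.
\begin{enumerate}[\rm(1)]
\item
If $r$ is an $s$-rank function on $\df(R)$ with $r(k)=1$, then $\rho_s(X)\le r(X)$.
\item
If $\mu$ is a gauge of type $(\theta s,\theta)$ on $\df(R)$ with $\theta>0$, $\mu(k)=1$ and $\mu(X)=0$, then $\rho_s(X)=0$.
\item
The infimum defining $\rho_s(X)$ can be taken over any class $\QQ$ as in Proposition \ref{key}.
\end{enumerate}
\end{thm}

\begin{proof}
For $r$ as in (1), Proposition \ref{key} and \eqref{filter} give $\rho_s(X)\le\inf_{P\in\QQ}\ell_s(X\otimes P)/\beta_s(P)\le r(X)$.
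This proves (1), and taking $r=\rho_s$ proves (3).
In (2), the gauge $\mu$ vanishes on $X\otimes P\in\thick X$ for all $P\in\PP$, so the assertion follows from Proposition \ref{key} as well.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vanishing of the least rank function and interpolation}

We keep Setup \ref{setup}.
Lagrange's formula expresses the constant term of a polynomial of degree less than $n$ through its values at $n$ points.
The function $\rho_t(X)$ need not be a polynomial in $e^t$, but it obeys an inequality of the same shape.

\begin{thm}\label{inter}
Let $X\in\df(R)$ be a direct summand of an object of $V_1\star\cdots\star V_n$, where the $V_j$ are graded vector spaces.
Assume that $\h_i(X)=0$ for $i<0$.
Let $t_1<\cdots<t_n$ be real numbers, and put $z_j=e^{t_j}$.
Then
$$
\dim_k(\h_0(X)\otimes k)\le\sum_{j=1}^nz_j^{j-1}\rho_{t_j}(X)\prod_{l\ne j}\frac{z_l}{|z_l-z_j|}.
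$$
\end{thm}

\begin{proof}
Take $P^1,\dots,P^n\in\PP$, and put $b^l_p=\rank P^l_p$ and $g=\dim_k(\h_0(X)\otimes k)$.
Fix $(i_1,\dots,i_n)\in\ZZ^n$, and set $m=i_1+\cdots+i_n$.
For each $l$ there is an exact triangle
$$
P^l\to P^l_{\ge i_l}\xrightarrow{d_l}P^l_{<i_l}[1]\rightsquigarrow,
$$
where the chain map $d_l$ is given, up to sign, by the differential of $P^l$ in degree $i_l$.
For $0\le j\le n$ put
$$
Q^j=P^1_{<i_1}[1]\otimes\cdots\otimes P^j_{<i_j}[1]\otimes P^{j+1}_{\ge i_{j+1}}\otimes\cdots\otimes P^n_{\ge i_n}.
$$
For $j\ge1$, the map $d_j$ induces an exact triangle $C^j\to Q^{j-1}\xrightarrow{f_j}Q^j\rightsquigarrow$, where $C^j$ is obtained from $Q^j$ by putting $P^j$ in place of the $j$th factor.

The entries of $f_j$ lie in $\m$, so the natural transformation $\h(-\otimes f_j)$ vanishes on graded vector spaces.
The ghost lemma (cf.\ \cite[Lemma 4.11]{Ro}) now shows that $\h(X\otimes(f_n\cdots f_1))=0$.
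Let us recall the argument.
We may assume that there is an exact triangle $X'\to X\to V_n\rightsquigarrow$ with $X'\in V_1\star\cdots\star V_{n-1}$.
The image of $\h(X\otimes f_1)$ goes to zero in $\h(V_n\otimes Q^1)$, so it comes from $\h(X'\otimes Q^1)$.
By induction, the latter is killed by the remaining $n-1$ maps.

The length of $\h_m(X\otimes Q^0)$ is thus at most the sum of the lengths of the kernels of the maps $\h_m(X\otimes f_j)$, and the $j$th kernel is a quotient of $\h_m(X\otimes C^j)$.
On the other hand, $Q^0$ is minimal and is zero in degrees less than $m$, so $\h_m(X\otimes Q^0)\cong\h_0(X)\otimes\h_m(Q^0)$ surjects onto $\h_0(X)\otimes k\otimes Q^0_m$.
Using \eqref{filter}, we get
\begin{equation}\label{point}
g\prod_{l=1}^nb^l_{i_l}\le\sum_{j=1}^n\ell(\h_m(X\otimes C^j))\le\sum_{j=1}^n\ \sum_{a,\,(p_l)_{l\ne j}}\ell(\h_a(X\otimes P^j))\prod_{l\ne j}b^l_{p_l}.
\end{equation}
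In terms of $u_l=p_l-i_l$, the range of the inner sum is described by
$$
\textstyle
u_l<0\ \text{ for }l<j,\qquad u_l\ge0\ \text{ for }l>j,\qquad i_j=a+j-1+\sum_{l\ne j}u_l.
$$
Under these conditions one has $\prod_lz_l^{i_l}=z_j^{j-1}z_j^a\prod_{l\ne j}z_l^{p_l}(z_j/z_l)^{u_l}$.

Multiply \eqref{point} by $\prod_lz_l^{i_l}$ and sum over all $(i_1,\dots,i_n)\in\ZZ^n$.
In the $j$th term on the right, we may use $a$, the $p_l$ and the $u_l$ as independent summation variables.
Since $z_1<\cdots<z_n$, all the geometric series that appear converge:
$$
\sum_{u<0}(z_j/z_l)^u=\frac{z_l}{z_j-z_l}\quad\text{for }l<j,\qquad
\sum_{u\ge0}(z_j/z_l)^u=\frac{z_l}{z_l-z_j}\quad\text{for }l>j.
$$
The outcome is
$$
g\prod_{l=1}^n\beta_{t_l}(P^l)\le\sum_{j=1}^nz_j^{j-1}\,\ell_{t_j}(X\otimes P^j)\prod_{l\ne j}\frac{z_l\,\beta_{t_l}(P^l)}{|z_l-z_j|}.
$$
It remains to divide by $\prod_l\beta_{t_l}(P^l)$ and take the infimum over $P^1,\dots,P^n$.
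\end{proof}

We apply this to the Koszul complex.

\begin{dfn}
We put $\Lambda_0(R)=\{t\in\R\mid\rho_t(K)=0\}$.
\end{dfn}

\begin{cor}\label{finite}
The set $\Lambda_0(R)$ has at most $c$ elements.
In particular, it is empty if $R$ is regular.
\end{cor}

\begin{proof}
We have $K\in\h_c(K)[c]\star\cdots\star\h_1(K)[1]\star\h_0(K)$ and $\h_0(K)=k$.
Apply Theorem \ref{inter} with $n=c+1$.
\end{proof}

Our next task is to locate $\Lambda_0(R)$.
Put $b_i=\rank F_i$ and $\kappa_R=\curv_Rk=\limsup_ib_i^{1/i}$.
If $R$ is not regular, then $b_i>0$ for all $i\ge0$ and $1\le\kappa_R<\infty$; see \cite[Remark 4.2.3]{Av}.
The following lemma also takes care of the gauges with $\theta=0$, to which Theorem \ref{least} does not apply.

\begin{lem}\label{bound}
Let $\mu$ be a gauge of type $(t,\theta)$ on $\df(R)$ with $\mu(k)=1$ and $\mu(K)=0$.
Then $R$ is not regular, and $|t|\le\theta\log\kappa_R$.
\end{lem}

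\begin{proof}
The ring is not regular since $K\not\cong k$.
Let $n>\nu$, and put $B_n=b_0+\cdots+b_n$.
Consider
$$
Y=K\otimes F_{\le n},\qquad Y'=\Hom_R(F_{\le n},K)\cong K\otimes\Hom_R(F_{\le n},R).
$$
The gauge $\mu$ vanishes on both complexes.
Each of their homology modules is killed by $\m$, and has length at most $\ell_0(K)B_n$ by \eqref{filter}.
Below, $C$ denotes a constant independent of $n$.

The complex $Y$ agrees with $K\otimes F$ in degrees at most $n$.
Hence $\tau_{\le n-1}Y\cong K\otimes k$, which has $k$ as a direct summand.
The homology of $\tau_{\ge n}Y$ lies in degrees $n,\dots,n+\nu$.
Therefore
$$
1\le\mu(\tau_{\le n-1}Y)=e^t\mu(\tau_{\ge n}Y)\le CB_n^\theta e^{nt}.
$$
The complex $Y'$ agrees with $\Hom_R(F,K)$ in degrees at least $\nu-n$.
The latter represents $\mathbf{R}\!\Hom_R(k,K)$, so it is isomorphic in the derived category to a complex of vector spaces, and its $c$th homology is $\Hom_R(k,\h_c(K))\ne0$.
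Hence $k[c]$ is a direct summand of $\tau_{\ge\nu-n+1}Y'$.
The homology of $\tau_{\le\nu-n}Y'$ lies in degrees $-n,\dots,\nu-n$.
Therefore
$$
e^{ct}\le\mu(\tau_{\ge\nu-n+1}Y')=e^{-t}\mu(\tau_{\le\nu-n}Y')\le CB_n^\theta e^{-nt}.
$$
Since $\limsup_nB_n^{1/n}=\kappa_R$, taking $n$th roots gives $1\le\kappa_R^\theta e^{\pm t}$.
\end{proof}

\begin{prop}\label{ends}
Suppose that $R$ is not regular.
Then $-\log\kappa_R\in\Lambda_0(R)\subseteq[-\log\kappa_R,\log\kappa_R]$.
If $R$ is Gorenstein, then $\Lambda_0(R)=-\Lambda_0(R)$.
\end{prop}

\begin{proof}
The inclusion is Lemma \ref{bound} applied to $\mu=\rho_t$ for $t\in\Lambda_0(R)$.

Let $t=-\log\kappa_R$, and put $a_i=b_ie^{it}$, $S(p,q)=\sum_{i=p}^qa_i$ and $w=\nu+1$.
For $p\ge0$ and $q\ge p+2w$, let $P=(F_{\le q})_{\ge p}$.
If $p+\nu<i<q$, then $\h_i(K\otimes P)=\h_i(K\otimes F)=0$.
Estimating the other homology modules by \eqref{filter}, we get
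$$
\rho_t(K)S(p,q)\le\ell_t(K\otimes P)\le\ell_t(K)\bigl(S(p,p+\nu)+S(q-\nu,q)\bigr).
$$
In other words, $S(p+w,q-w)\le(1-\varepsilon)S(p,q)$, where $\varepsilon=\rho_t(K)/\ell_t(K)\in[0,1]$.
Iteration gives $a_j\le(1-\varepsilon)^{\lfloor j/w\rfloor}S(0,2j)$ for all $j\ge w$.
We have $\limsup_ja_j^{1/j}=1$, and hence $\limsup_jS(0,2j)^{1/j}\le1$.
This forces $\varepsilon=0$, that is, $t\in\Lambda_0(R)$.

Finally, let $R$ be Gorenstein of dimension $d$, let $t$ be any real number, and write $(-)^*=\Hom_R(-,R)$.
For $P\in\PP$, local duality shows that $\h_{-i-d}((K\otimes P)^*)$ and $\h_i(K\otimes P)$ have the same length.
As $K\otimes P^*\cong(K\otimes P)^*[\nu]$ and $\beta_{-t}(P^*)=\beta_t(P)$, we obtain $\rho_{-t}(K)=e^{-ct}\rho_t(K)$.
\end{proof}

For a Koszul algebra, the candidates for the elements of $\Lambda_0(R)$ can be read off from the Hilbert series.
We shall use this to compute examples.

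\begin{prop}\label{koszul}
Let $S$ be a commutative Koszul algebra over $k$ with Hilbert series $h(x)/(1-x)^d$, where $h$ is a polynomial.
Let $R$ be the localization of $S$ at its homogeneous maximal ideal.
Then $h(-e^t)=0$ for all $t\in\Lambda_0(R)$.
\end{prop}

\begin{proof}
Let $\QQ$ consist of the localizations of the nonzero bounded linear complexes over $S$, that is, of the graded complexes $P$ with $P_i=S(-i)^{\oplus p_i}$.
Since $k$ has a linear resolution, Theorem \ref{least}(3) applies to $\QQ$.
Let $K^S$ be the Koszul complex on a basis of $S_1$, and choose $a$ such that $\h_i(K^S)_j=0$ unless $0\le j-i\le a$.
The homology of $K^S\otimes_SP$ has the same property for each bounded linear complex $P$, and
$$
\textstyle
\sum_{i,j}(-1)^i\dim_k\h_i(K^S\otimes_SP)_j\,x^j=h(x)(1-x)^{\nu-d}\sum_ip_i(-x)^i.
$$
Substituting $x=-e^t$, taking absolute values and passing to the infimum over $P$, we find that
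$$
|h(-e^t)|(1+e^t)^{\nu-d}\le\max\{1,e^{at}\}\,\rho_t(K).
$$
The assertion follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Growth of DHKK complexities and rank spectra of singularity categories}

We now return to singularity categories, and assemble the local results.

\begin{setup}\label{global}
From now on $R$ is any commutative noetherian ring.
Let $\p\in\spec R$ and $s\in\Lambda_0(R_\p)$.
Using the function $\rho_s$ of the local ring $R_\p$, put
$$
r_{\p,s}(X)=\rho_s(K^{R_\p}\otimes_{R_\p}X)\qquad\text{for }X\in\db(R_\p).
$$
This is an $s$-rank function which vanishes on $R_\p$ and is positive on $k(\p)$.
It thus descends to $\ds(R_\p)$.
Composing with localization, we obtain an $s$-rank function on $\ds(R)$ which is positive on $R/\p$.
\end{setup}

These functions account for all the types of gauges that can occur.

\begin{prop}\label{local}
If $\ds(R)$ has a nonzero gauge of type $(t,\theta)$, then $t=\theta s$ for some $\p\in\spec R$ and $s\in\Lambda_0(R_\p)$.
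In particular, $\Lambda(R)=\bigcup_{\p\in\spec R}\Lambda_0(R_\p)$.
\end{prop}

\begin{proof}
Regard the given gauge $\mu$ as a gauge on $\db(R)$ which vanishes on perfect complexes.
Every object of $\db(R)$ is an iterated extension of shifts of modules $R/\q$, with $\q$ in the support of its homology.
So there is a prime ideal $\p$ with $\mu(R/\p)>0$, and we choose one that is maximal with this property.
Then $\mu$ vanishes on the complexes with homology supported in $\V(\p)\setminus\{\p\}$.
After rescaling, $\mu(R/\p)=1$.

Let $\U\subseteq\db(R)$ consist of the complexes with homology supported in $\V(\p)$.
For $X,Y\in\U$ we have $\Hom_{\db(R)}(X,Y)_\p\cong\Hom_{\db(R_\p)}(X_\p,Y_\p)$, so each morphism $X_\p\to Y_\p$ is a unit multiple of the localization of a morphism $X\to Y$.
Since the objects of $\df(R_\p)$ are iterated extensions of shifts of $k(\p)$, it follows that every object and every exact triangle of $\df(R_\p)$ is isomorphic to the localization of one in $\U$.
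Moreover, if $X,Y\in\U$ and $X_\p\cong Y_\p$, then there is a morphism $X\to Y$ whose cone is supported in $\V(\p)\setminus\{\p\}$, whence $\mu(X)=\mu(Y)$.
Consequently, the rule
$$
\mu_\p(X_\p)=\mu(X)\qquad(X\in\U)
$$
defines a gauge of type $(t,\theta)$ on $\df(R_\p)$ with $\mu_\p(k(\p))=1$.

The Koszul complex $L$ on a finite generating set of $\p$ is a perfect complex in $\U$, and $K^{R_\p}$ is a direct summand of $L_\p$.
Hence $\mu_\p(K^{R_\p})=0$.
If $\theta>0$, then $t/\theta\in\Lambda_0(R_\p)$ by Theorem \ref{least}(2).
If $\theta=0$, then Lemma \ref{bound} says that $t=0$ and that $R_\p$ is not regular.
In this case $\Lambda_0(R_\p)$ is nonempty by Proposition \ref{ends}, and any of its elements serves as $s$.
The last assertion follows from the case $\theta=1$ and Setup \ref{global}.
\end{proof}

When $\ds(R)$ has a generator, the sets $\Lambda_0(R_\q)$ are controlled along an irreducible closed subset by its generic point.
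The first half of the proof below is close to Kimura's proof of the semicontinuity of curvature \cite[Proposition 3.2]{Ki}, with the generator taking over the role of his assumption on regular loci.

\begin{prop}\label{count}
If $\ds(R)$ has a generator, then $\Lambda(R)$ is countable and bounded below.
\end{prop}

\begin{proof}
For an ideal $I$, let $\Lambda_I$ be the union of the sets $\Lambda_0(R_\q)$ with $\q\in\V(I)$.
We show by noetherian induction that each $\Lambda_I$ is countable and bounded below.
As $I$ has finitely many minimal primes, it is enough to treat a prime ideal $I=\p$, assuming the assertion for the ideals that strictly contain $\p$.

Let $G\in\db(R)$ represent a generator of $\ds(R)$, and let $L$ be the Koszul complex on a finite generating set of $\p$.
The homologies of $L\otimes_RG$ and $L\otimes_R\p$ are finitely generated over the domain $R/\p$.
Choose $f\notin\p$ such that all their components become free over $(R/\p)_f$ after inverting $f$.
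Let $h_i$ be the rank of $\h_i(L\otimes_R\p)$ over $R/\p$.

Take $\q\in\V(\p)$ with $f\notin\q$, and $s\in\Lambda_0(R_\q)$.
Put $r=r_{\q,s}$ and $M=(R/\p)_\q$.
We have $r(G_\q)>0$, because $G$ is a generator and $r(k(\q))>0$.
Each element of $\p$ acts null-homotopically on $K^{R_\q}$, so $K^{R_\q}$ is a direct summand of $K^{R_\q}\otimes_{R_\q}L_\q$.
Hence $r(X_\q)\le r((L\otimes_RX)_\q)$ for all $X\in\db(R)$.
Since $(L\otimes_RG)_\q\in\thick M$, taking $X=G$ shows that $r(M)>0$.
Since $M\cong\p R_\q[1]$ in $\ds(R_\q)$, taking $X=\p$ shows that
$$
\textstyle
r(M)=e^sr(\p R_\q)\le\sum_{i\ge0}h_ie^{(i+1)s}\,r(M).
$$
Thus $\sum_{i\ge0}h_ie^{(i+1)s}\ge1$, which bounds $s$ from below independently of $\q$.
The set $\Lambda_{\p+(f)}$ is bounded below by induction, and therefore so is $\Lambda_\p$.

To prove countability, let $\Gamma$ be the set of tuples $\gamma=(a;n_1,\dots,n_m)$ of integers with $a\ge1$ such that
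$$
k(\p)^{\oplus a}\text{ is a direct summand of an object of }k(\p)[n_1]\star\cdots\star k(\p)[n_m]\text{ in }\ds(R_\p).
$$
Such a relation is witnessed by finitely many exact triangles and isomorphisms in $\db(R_\p)$, in which certain objects are bounded complexes of finitely generated free modules.
All of these data are defined over $R_{g_\gamma}$ for some $g_\gamma\notin\p$, with $(R/\p)_{g_\gamma}$ in place of $k(\p)$.
Hence the same relation holds for $(R/\p)_\q$ in $\ds(R_\q)$ whenever $g_\gamma\notin\q$.

Now let $\q\in\V(\p)$ and $s\in\Lambda_0(R_\q)\setminus\Lambda_0(R_\p)$.
Let $\T$ be the thick closure of $k(\p)$ in $\ds(R_\p)$.
If $\Theta_\T(s)=1$, then the gauge provided by Proposition \ref{dual}(2) pulls back to a gauge of type $(s,1)$ on $\df(R_\p)$ which is $1$ at $k(\p)$ and $0$ at $K^{R_\p}$, contrary to Theorem \ref{least}(2).
So $\Theta_\T(s)<1$, and there is $\gamma\in\Gamma$ with $\sum_ie^{n_is}<a$.
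If $fg_\gamma\notin\q$, then in the notation above we would have $r(M)>0$ and $a\,r(M)\le\sum_ie^{n_is}r(M)$, which is impossible.
We conclude that
$$
\textstyle
\Lambda_\p\subseteq\Lambda_0(R_\p)\cup\bigcup_{\gamma\in\Gamma}\Lambda_{\p+(fg_\gamma)}.
$$
As $\Gamma$ is countable, the right-hand side is countable by Corollary \ref{finite} and the induction hypothesis.
\end{proof}

We are ready to prove the results announced in Section 1.

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{power} and Proposition \ref{local}, the category $\ds(R)$ has a nonzero gauge of type $(t,\theta)$ if and only if $t=\theta s$ for some $s\in\Lambda(R)$.
Assertion (2) now follows from Proposition \ref{dual}.

The set $\Lambda(R)$ is the union of the sets $\Lambda_0(R_\p)$.
Corollary \ref{finite} thus gives the bound on its cardinality.
Proposition \ref{ends} shows that it is nonempty, that $\inf\Lambda(R)=-\log\kappa$ and $\sup\Lambda(R)\le\log\kappa$, and that it is symmetric when $R$ is Gorenstein.
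By Proposition \ref{count} it is countable and $\kappa$ is finite.

By (2) and Lemma \ref{exp}, a number $t$ belongs to $\Lambda(R)$ if and only if $\delta_t(G,G^{\oplus n})\ge n$ for all $n\ge1$, where $G$ is a generator.
The function $t\mapsto\delta_t(G,G^{\oplus n})$ is an infimum of continuous functions, so this condition defines a closed set.
Hence $\Lambda(R)$ is compact.
Finally, (2) and Lemma \ref{exp} give $\Delta(R)=\{\theta s\mid\theta\in[0,1],\ s\in\Lambda(R)\}$, which is the convex hull of $\Lambda(R)\cup\{0\}$.
This completes the proof of (1) and (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $R$ is regular, then $\ds(R)=0$ and there is nothing to show.
Otherwise, Theorem \ref{main}(2) says that $\Theta_R(t)=1$ for $t\in\Lambda(R)$ and $\Theta_R(t)<1$ for $t\notin\Lambda(R)$.
Apply Lemma \ref{exp} and Theorem \ref{main}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
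Assertion (1) is contained in Lemma \ref{rank} and Theorem \ref{least}(1).
For (2), shift $X$ so that its lowest nonzero homology is in degree $0$, and use Theorem \ref{inter}.
\end{proof}

The examples below show that the bound in Theorem \ref{main2}(2) is attained for every $n$, that $\Delta(R)$ can have two nonzero endpoints of different absolute values, and that $\Theta_R$ can jump in the interior of $\Delta(R)$.

\begin{ex}
Let $k$ be a field.
The rings considered here are artinian and local, so $k$ generates the singularity category and $\Lambda=\Lambda_0$.
For finite-dimensional standard graded $k$-algebras $S$ and $S'$, one has $\Lambda(S)\subseteq\Lambda(S\otimes_kS')$.
Indeed, by the K\"unneth formula, extending a complex $P$ from $S$ to $S\otimes_kS'$ multiplies $\ell_t(K\otimes P)$ by the constant $\ell_t(K^{S'})$ and leaves $\beta_t(P)$ unchanged.

(1) Let $A_m=k[x_1,\dots,x_m]/(x_1,\dots,x_m)^2$.
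This is a Koszul algebra with Hilbert series $1+mx$, so $\Lambda(A_m)=\{-\log m\}$ by Propositions \ref{ends} and \ref{koszul}.
The algebra $R=A_1\otimes_k\cdots\otimes_kA_n$ is again Koszul.
The inclusion above and Proposition \ref{koszul} give
$$
\Lambda(R)=\{0,-\log2,\dots,-\log n\}.
$$
Since $\m^{n+1}=0$, the $\m$-adic filtration exhibits $K^R$ as an iterated extension of $n+1$ graded vector spaces, and $\rho_t(K^R)$ has exactly $n$ zeros.

(2) Let $B=k[u,v,w]/(u^2,v^2,uw,vw,w^2-uv)$.
This algebra is Gorenstein with Hilbert series $1+3x+x^2$.
It is Koszul, as the given relations form a Gr\"obner basis for an order with $w^2>uv$.
Put $\sigma=\log\frac{3+\sqrt5}{2}$.
Propositions \ref{ends} and \ref{koszul} imply $\Lambda(B)=\{-\sigma,\sigma\}$.
For $R=A_3\otimes_kB$ we get, as in (1), that $\Lambda(R)=\{-\log3,-\sigma,\sigma\}$.
Hence $\Delta(R)=[-\log3,\sigma]$, and
$$
\Theta_R(t)=\begin{cases}
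|t|/\log3&\text{if }-\log3\le t<-\sigma,\\
|t|/\sigma&\text{if }-\sigma\le t\le\sigma,\\
-\infty&\text{otherwise.}
\end{cases}
$$
\end{ex}

\begin{rem}
In Theorem \ref{main}(1), ``countable'' cannot be replaced with ``finite''.
Kimura \cite[Remark 3.3]{Ki} records a one-dimensional algebra $R$ of finite type over a field of characteristic zero such that the residue fields of its local rings have infinitely many distinct curvatures.
The category $\ds(R)$ has a generator, as it does for every excellent ring of finite dimension (see \cite{AIT}), and $\Lambda(R)$ is infinite by Propositions \ref{ends} and \ref{local}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}
\bibitem{AS}
{\sc H. Altmann; S. K. Sather-Wagstaff}, On Gerko's strongly Tor-independent modules, \texttt{arXiv:2012.03361}.
\bibitem{AIT}
{\sc T. Araya; K. Iima; R. Takahashi}, Vanishing of DHKK complexities for singularity categories and generation of syzygy modules, arXiv preprint (October 2023).
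\bibitem{Av}
{\sc L. L. Avramov}, Infinite free resolutions, {\em Six lectures on commutative algebra (Bellaterra, 1996)}, 1--118, Progr. Math. {\bf 166}, Birkh\"auser, Basel, 1998.
\bibitem{CL}
{\sc J. Chuang; A. Lazarev}, Rank functions on triangulated categories, \texttt{arXiv:2101.01248}.
\bibitem{DM}
{\sc S. Dey; Y. Mifune}, Ranks of Verdier quotients of derived categories over local rings, \texttt{arXiv:2609.06456}.
\bibitem{DHKK}
{\sc G. Dimitrov; F. Haiden; L. Katzarkov; M. Kontsevich}, Dynamical systems and categories, {\em The influence of Solomon Lefschetz in geometry and topology}, 133--170, Contemp. Math. {\bf 621}, Amer. Math. Soc., Providence, RI, 2014.
\bibitem{Ge}
{\sc A. Gerko}, On the structure of the set of semidualizing complexes, {\em Illinois J. Math.} {\bf 48} (2004), 965--976.
\bibitem{Ik}
{\sc A. Ikeda}, Mass growth of objects and categorical entropy, \texttt{arXiv:1612.00995}.
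\bibitem{Ki}
{\sc K. Kimura}, On some problems concerning the growth of Betti numbers, \texttt{arXiv:2610.29309}.
\bibitem{Ly}
{\sc J. Lyle}, Exponential growth of Bass numbers over local rings, \texttt{arXiv:2612.28548}.
\bibitem{Ro}
{\sc R. Rouquier}, Dimensions of triangulated categories, {\em J. K-Theory} {\bf 1} (2008), 193--256.
\bibitem{St}
{\sc V. Strassen}, The asymptotic spectrum of tensors, {\em J. Reine Angew. Math.} {\bf 384} (1988), 102--152.
\bibitem{Ta}
{\sc R. Takahashi}, Dimitrov--Haiden--Katzarkov--Kontsevich complexities for singularity categories; quoted here from \cite[Conjecture 1.1 and Theorem 1.2]{AIT}.
\end{thebibliography}
\end{document}
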